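\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf More critical periods than parameters near a reversible polynomial center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest number $\Cr(n)$ of critical periods that bifurcate from the center of a
reversible planar polynomial system of degree $n$. This family has $(n^2+3n-4)/2$ coefficients,
and a count of parameters predicts $\Cr(n)=(n^2+3n-6)/2$. The prediction agrees with the theorem
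of Chicone and Jacobs for $n=2$ and is consistent with the computations of S\'anchez-S\'anchez
and Torregrosa for $n\le16$. We show that it fails in every sufficiently large degree, by a
quantity of order $n^2$. More precisely, $\Cr(n)\ge\frac{31}{60}n^2-O(n\log n)$, and
$\Cr(n)\ge\frac{23}{42}n^2-O(n)$ when $n$ is a power of two. We also prove
$\Cr(n)\ge(n^2+n-4)/2$ for every even $n$. The critical periods are obtained by perturbing rigid
isochronous centers, and no computer calculation is used.
\end{abstract}

\section{Introduction and statement of the main results}

We are concerned with the reversible polynomial systems
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\dot x=-y+P(x,y),\\
&\dot y=\phantom{-}x+Q(x,y),
\end{aligned}
\right.
\end{equation}
where $P$ and $Q$ are real polynomials of degree at most $n$ without constant or linear terms,
$P$ is odd in $y$, and $Q$ is even in $y$.

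System \eqref{sys} is invariant under $(x,y,t)\mapsto(x,-y,-t)$, so the origin is a center. Let
$T(\rho)$ be the period of the orbit through $(0,\rho)$. An orbit corresponding to an isolated
positive zero of $T'$ is called a \emph{critical periodic orbit}, or briefly a \emph{critical
period}. We denote by $\Cr(n)$ the supremum of the integers $k$ with the following property:
for every $\eta>0$, some system \eqref{sys}, with all coefficients of $P$ and $Q$ smaller than
$\eta$ in modulus, has at least $k$ critical periodic orbits in the disc $x^2+y^2<\eta^2$.
A rescaling brings any system \eqref{sys} as close to the linear center as we please. Hence
$\Cr(n)$ is also the largest number of critical periods that bifurcate, within the family, from
the origin of any of its members. It is called the \emph{local criticality} of the family.

Counting critical periods is the analogue for the period function of the second part of
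Hilbert's 16th problem, see \cite{Gasull}. Linear lower bounds in arbitrary degree were given by
Cima, Gasull and da Silva \cite{CGS}. Gasull, Liu and Yang \cite{GLY} obtained about $n^2/4$
critical periods in the period annulus of a reversible center. Larger quadratic bounds were
found by Cen \cite{Cen} and by De Maesschalck and Torregrosa \cite{DT}, who count critical
periodic orbits of any size.

The local problem was initiated by Chicone and Jacobs \cite{CJ}, who proved $\Cr(2)=2$.
S\'anchez-S\'anchez and Torregrosa \cite{ST1} computed period constants near holomorphic centers
and obtained $\Cr(3)\ge6$, $\Cr(4)\ge10$ and
\begin{equation}\label{STbound}
\Cr(n)\ge\frac{n^2+n-4}{2},\qquad 3\le n\le16 .
\end{equation}
They improved \eqref{STbound} for several of these degrees in \cite{ST1,ST2}, reaching for
instance $\Cr(16)\ge136$.

The family \eqref{sys} has $(n^2+3n-4)/2$ coefficients, one of which can be normalized by a
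rescaling. In the usual method every remaining coefficient annihilates one period constant and
then produces one critical period. The expected value is therefore
\begin{equation}\label{guess}
\Cr(n)=\frac{n^2+3n-6}{2}.
\end{equation}
It is correct for $n=2$, it is attained for $n=3$, and none of the local results above exceeds
it. For small limit cycles the same reasoning leads to the conjecture of Gin\'e, Gouveia and
Torregrosa \cite{GGT}. A recent preprint of Li, Tian and Yu \cite{LTY} exceeds that conjecture
by one limit cycle in degree three.

Two questions are left open by these works: whether \eqref{STbound} persists beyond the degrees
accessible to computation, and whether \eqref{guess} is true. Our first result deals with the
former.

\begin{theo}\label{T1}
Let $n\ge2$.
\begin{itemize}
\item[(1)] If $n$ is even, then $\Cr(n)\ge(n^2+n-4)/2$.
\item[(2)] If $n$ is odd, then $\Cr(n)\ge(n^2-5)/2$.
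\end{itemize}
\end{theo}

The main result answers the second question in the negative. It also gives \eqref{STbound} for
all large odd $n$.

\begin{theo}\label{T2}
The local criticality of the family \eqref{sys} satisfies
\begin{itemize}
\item[(1)] $\Cr(n)\ge\dfrac{31}{60}\,n^2-O(n\log n)$ as $n\to\infty$;
\item[(2)] $\Cr(n)\ge\dfrac{23}{42}\,n^2-O(n)$ as $n\to\infty$ through the powers of two.
\end{itemize}
In particular, for all sufficiently large $n$, more critical periods bifurcate from the origin
than the family has coefficients.
\end{theo}

\begin{rema}\label{R1}
Thus even the leading term of \eqref{guess} is incorrect. The proof gives explicit numbers. For
example $\Cr(256)\ge35476$, while the family of degree $256$ has $33150$ coefficients.
\end{rema}

Like Chen, Romanovski and Zhang \cite{CRZ}, we perturb reversible centers with constant angular
velocity. We choose centers whose radial equation has separated variables. The first variation
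of the period is then a series in which each term is an angular moment multiplied by an iterated
radial derivative. The $j$-th radial factor has $j$ positive zeros for each invariant circle that
we prescribe, so it remains to annihilate many moments. Linear algebra does this up to order
about $n$, which gives Theorem \ref{T1}. A topological argument allows us to go further, by an
amount proportional to $n$.

Section 2 contains the reduction of the period function, the count of its critical points, and
two lemmas on moments. The theorems are proved in Section 3, and Section 4 discusses what remains
open. The results that we quote from group theory and topology are stated in Appendix A.

\section{Some preliminary results}

Throughout this section $s$ is an odd integer with $1\le s\le n-1$, $p$ is a nonzero odd real
polynomial of degree at most $s$, and
\[
m=\Big\lfloor\frac{n-1-s}{2}\Big\rfloor .
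\]
For a real polynomial $w$ we define its \emph{moments} and its \emph{index} by
\[
\mu_j(p,w)=\int_0^{2\pi}p(\cos\theta)^j\,w(\cos\theta)\,d\theta,\qquad
\ind w=\min\{j\ge0:\ \mu_j(p,w)\ne0\},
\]
with $\ind w=\infty$ if all the moments vanish. For $l\ge1$, let $\W_l$ be the space of real
polynomials $w$ of degree at most $l+2$ such that $w(-u)=(-1)^lw(u)$. Then
\begin{equation}\label{dim}
\dim\W_l=\lfloor l/2\rfloor+2\ge(l+3)/2 .
\end{equation}

\subsection{Reduction of the period function}

Fix $\eta>0$ and numbers $0<\rho_1<\dots<\rho_m<\eta/2$, and put
\[
a(h)=\prod_{i=1}^m\Big(1-\frac{h}{\rho_i^2}\Big),\qquad
v(\rho)=\rho^{s+1}a(\rho^2),\qquad D=v(\rho)\frac{d}{d\rho}.
\]
Let $(r,\theta)$ be polar coordinates. Since $p'$ is even and has degree at most $s-1$, the
function
\[
G(x,y)=-y\,a(r^2)\,r^{s-1}p'(x/r)
\]
is a polynomial. It is odd in $y$ and has degree at most $2m+s\le n-1$. Hence the vector field
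\[
X_\varepsilon=(-y+\varepsilon xG,\ x+\varepsilon yG)
\]
is of the form \eqref{sys}. In polar coordinates it reads
\[
\dot r=\varepsilon\,v(r)\,\frac{d}{d\theta}\,p(\cos\theta),\qquad\dot\theta=1 .
\]
Let $\varphi_t$ be the flow of $\dot\rho=v(\rho)$. As $p(0)=0$, the orbit of $X_\varepsilon$
through $(0,\rho)$ is
\[
r_\varepsilon(\theta,\rho)=\varphi_{\varepsilon p(\cos\theta)}(\rho).
\]
We always take $\varepsilon>0$ so small that $\varphi_t(\rho)$ is holomorphic for complex
$|\rho|\le\eta$ and $|t|\le2\varepsilon\max_{[-1,1]}|p|$, and satisfies
$|\varphi_t(\rho)-\rho|<\eta/4$ there.

Next we describe the perturbations. Let $1\le l\le n-1$ and $w\in\W_l$. Then $r^{l+2}w(x/r)$ is
a homogeneous polynomial of degree $l+2$, even in $y$. Separating the monomials divisible by $x$,
we write it as $x\widetilde Q-y\widetilde P$, where $\widetilde P$ and $\widetilde Q$ are
homogeneous of degree $l+1$, $\widetilde P$ is odd in $y$ and $\widetilde Q$ is even in $y$.
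The field $Y_{l,w}=(\widetilde P,\widetilde Q)$ is an admissible nonlinearity for \eqref{sys},
and its contribution to $\dot\theta$ is $r^lw(\cos\theta)$. Define
\[
A_{l,w}(\rho)=\int_0^{2\pi}r_\varepsilon(\theta,\rho)^l\,w(\cos\theta)\,d\theta .
\]

\begin{lemm}\label{Lperiod}
Let $1\le l_i\le n-1$, $w_i\in\W_{l_i}$ and $c_i\in\R$ for $i=1,\dots,R$. For small $\delta$,
the orbits of $X_\varepsilon+\delta\sum_ic_iY_{l_i,w_i}$ through $(0,\rho)$, $0<\rho\le\eta/2$,
are periodic and lie in the disc $r<\eta$. Their period is analytic in $(\rho,\delta)$, and
\begin{equation}\label{Tprime}
T'(\rho)=-\delta\sum_{i=1}^Rc_iA_{l_i,w_i}'(\rho)+O(\delta^2).
\end{equation}
Moreover, for $w\in\W_l$,
\begin{equation}\label{series}
A_{l,w}(\rho)=\sum_{j\ge0}\frac{\varepsilon^j}{j!}\,\mu_j(p,w)\,D^j(\rho^l),
\end{equation}
with uniform convergence for complex $|\rho|\le\eta$.
\end{lemm}

\begin{proof}
We have $\dot\theta=1+\delta W$, where $W=\sum_ic_ir^{l_i}w_i(\cos\theta)$. For small $\delta$
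we can use $\theta$ as the independent variable. The solution $r(\theta,\rho,\delta)$ with
$r(\pi/2,\rho,\delta)=\rho$ is defined and analytic over a full turn, stays in $r<\eta$, and
equals $r_\varepsilon$ when $\delta=0$. The orbit crosses the $x$-axis twice, so it is closed by
reversibility. Expanding
\[
T=\int_{\pi/2}^{5\pi/2}\frac{d\theta}{1+\delta W(r(\theta,\rho,\delta),\theta)}
\]
in $\delta$ and differentiating in $\rho$ gives \eqref{Tprime}. Formula \eqref{series} follows
by integrating the Taylor series $\varphi_t(\rho)^l=\sum_jt^jD^j(\rho^l)/j!$ term by term.
\end{proof}

\subsection{Analysis of the critical points}

\begin{lemm}\label{Lrolle}
Let $l\ge1$, $j\ge0$ and $f_j=D^j(\rho^l)$. Then the following statements hold.
\begin{itemize}
\item[(a)] $f_j(\rho)=\rho^{l+sj}q_j(\rho^2)$, where $q_j$ is a polynomial of degree $mj$ and
$q_j(0)>0$.
\item[(b)] Each of $f_j$ and $f_j'$ has $mj$ simple zeros in $(0,\eta/2)$.
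\end{itemize}
\end{lemm}

\begin{proof}
Statement (a) follows by induction from $f_{j+1}=vf_j'$. It shows that neither $f_j$ nor $f_j'$
has more than $mj$ positive zeros, counted with multiplicity.

Statement (b) is trivial for $j=0$. Suppose that $f_j$ has $mj$ distinct zeros in $(0,\eta/2)$.
Since also $f_j(0)=0$, Rolle's theorem gives $mj$ distinct zeros of $f_j'$ in this interval, and
they are simple by the preceding remark. None of them is one of the $\rho_i$. Indeed,
$v(\rho_i)=0$ implies $f_{k+1}'(\rho_i)=v'(\rho_i)f_k'(\rho_i)$ for all $k$, whence
\[
f_j'(\rho_i)=v'(\rho_i)^j\,l\rho_i^{\,l-1}\ne0 .
\]
Therefore $f_{j+1}=vf_j'$ has $m(j+1)$ simple zeros in $(0,\eta/2)$, which completes the
induction.
\end{proof}

\begin{lemm}\label{Lcount}
Let $1\le l_i\le n-1$, and let $w_i\in\W_{l_i}$ have finite index $j_i$, for $i=1,\dots,R$.
Suppose that
\[
l_1+sj_1<l_2+sj_2<\dots<l_R+sj_R .
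\]
Then $\Cr(n)\ge mj_R+R-1$.
\end{lemm}

\begin{proof}
Write $A_i=A_{l_i,w_i}$ and $J=j_R$. By \eqref{series},
\[
\varepsilon^{-J}A_R\longrightarrow\frac{\mu_J(p,w_R)}{J!}\,D^J(\rho^{l_R})
\qquad(\varepsilon\to0),
\]
uniformly on the complex disc $|\rho|\le\eta$. The derivatives therefore converge on
$[0,\eta/2]$. By Lemma \ref{Lrolle}(b) we can fix $\varepsilon>0$ such that $A_R'$ takes nonzero
values of alternating signs at $mJ+1$ points of $(0,\eta/2)$. We also require the nonlinear
coefficients of $X_\varepsilon$ to be smaller than $\eta/2$ in modulus.

By \eqref{series} and Lemma \ref{Lrolle}(a), $A_i'$ has order exactly $l_i+sj_i-1$ at $\rho=0$.
We start from $B=A_R$ and add multiples of $A_{R-1},\dots,A_1$ in this order. Suppose that $B'$
alternates in sign at finitely many positive points, the smallest being $\xi$, and that $A_i'$
has smaller order at $0$ than $B'$. Choose $c_i\ne0$ such that $c_iA_i'(\rho)B'(\xi)<0$ for all
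small $\rho>0$, and so small that $B'+c_iA_i'$ keeps the signs of $B'$ at the given points. Near
$0$ the new term dominates. Thus $B'+c_iA_i'$ alternates in sign at one more point, and its order
at $0$ is that of $A_i'$.

After $R-1$ steps we have a combination $\sum_ic_iA_i'$ that alternates in sign at $mJ+R$ points
of $(0,\eta/2)$. By \eqref{Tprime}, so does $T'$ for small $\delta\ne0$. Being analytic, $T'$
then has at least $mJ+R-1$ isolated positive zeros. The corresponding orbits lie in $r<\eta$,
and the nonlinear coefficients are smaller than $\eta$ in modulus if $\delta$ is small. Since
$\eta$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Nonvanishing of the moments}

In Section 3 we shall choose $p$ so that many moments vanish, and we must ensure that they do
not all vanish. This can happen: if $p(\cos\theta)=\cos3\theta$ and $w(u)=u$, then
$\ind w=\infty$.

The \emph{monodromy group} of a polynomial $p$ of degree $d$ is the Galois group of $p(u)-t$ over
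$\C(t)$, acting on the $d$ roots. We call $p$ \emph{good} if $d\ge5$ and this group contains the
alternating group. The use of monodromy in moment problems is well established, see \cite{PM}.
The argument with triple products below is the standard one for two-graphs \cite{Taylor}.

\begin{lemm}\label{Lgood}
If $p$ is good, then every nonzero real polynomial $w$ has finite index.
\end{lemm}

\begin{proof}
Suppose that $w\ne0$ and that all its moments vanish. For $t$ in a small disc far from the
origin, let $x_1(t),\dots,x_d(t)$ be the roots of $p(u)=t$, and let $y_i$ be the square root of
$x_i^2-1$ for which $y_i/x_i$ is close to $1$. We have
\[
\frac{w(u)}{t-p(u)}=q(u,t)+\sum_{i=1}^d\frac{w(x_i)}{p'(x_i)(x_i-u)},\qquad
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{x_i-\cos\theta}=\frac1{y_i},
\]
where $q$ is a polynomial in $u$ and $t$. Put $u=\cos\theta$ in the first identity and integrate.
The left side gives $\sum_j\mu_j(p,w)t^{-j-1}=0$, and hence
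\begin{equation}\label{rel}
\phi_1+\dots+\phi_d\in\C[t],\qquad\text{where }\ \phi_i=\frac{w(x_i)}{p'(x_i)\,y_i}.
\end{equation}

The field generated over $\C(t)$ by all the $x_i$ and $y_i$ is a Galois extension. Let $\Gamma$
be its group. Each $\gamma\in\Gamma$ acts by
\[
\gamma x_i=x_{\sigma(i)},\qquad\gamma y_i=\epsilon_iy_{\sigma(i)},\qquad
\gamma\phi_i=\epsilon_i\phi_{\sigma(i)},
\]
with signs $\epsilon_i=\pm1$. The permutations $\sigma$ that occur form the monodromy group,
which is $3$-transitive. Let $\Gamma$ act orthogonally on $\R^d$ by
$\gamma\mathbf e_i=\epsilon_i\mathbf e_{\sigma(i)}$. The subspace
\[
M=\Big\{\lambda\in\R^d:\ \sum_i\lambda_i\phi_i\in\C(t)\Big\}
\]
is invariant. It is nonzero by \eqref{rel}. It does not contain $\mathbf e_1$, because $w\ne0$
and $y_1\notin\C(x_1)$.

The orthogonal projection $\Pi$ onto $M$ is therefore a nonscalar symmetric matrix commuting
with $\Gamma$, that is,
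\[
\Pi_{\sigma(i)\sigma(j)}=\epsilon_i\epsilon_j\Pi_{ij}.
\]
By transitivity its diagonal entries are equal. By $2$-transitivity its other entries have a
common modulus $\kappa$, and $\kappa>0$. By $3$-transitivity the products
$\Pi_{ij}\Pi_{jk}\Pi_{ki}$, with $i,j,k$ distinct, have a common sign $\tau$. Put $z_1=1$ and
$z_i=\tau\sgn\Pi_{1i}$ for $i>1$. Then $\Pi_{ij}=\tau\kappa z_iz_j$ whenever $i\ne j$, so $\Pi$
differs from $\tau\kappa zz^{T}$ by a scalar matrix. Consequently the line $\R z$ is invariant,
and there is a character $\chi:\Gamma\to\{\pm1\}$ with $\gamma z=\chi(\gamma)z$. Equivalently,
\[
\gamma(z_iy_i)=\chi(\gamma)\,z_{\sigma(i)}y_{\sigma(i)} .
\]

The fixed field of $\ker\chi$ is $\C(t,\sqrt{S(t)})$ for a squarefree polynomial $S$, where $S=1$
if $\chi$ is trivial, and $\gamma\sqrt S=\chi(\gamma)\sqrt S$. Thus $y_1\sqrt S$ is fixed by
every $\gamma$ that fixes $x_1$, and so it belongs to $\C(x_1)$. This means that
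$(u^2-1)S(p(u))$ is a square. In other words, the roots of odd multiplicity of $S(p(u))$ are
exactly $1$ and $-1$.

The degree $d$ is odd. Hence, for each root $t_0$ of $S$, the polynomial $p-t_0$ has an odd
number of roots of odd multiplicity. It follows that $S$ has exactly two roots, and that each of
the two fibers of $p$ contains exactly one point of odd multiplicity. Such a fiber has at most
$(d+1)/2$ distinct points, so it accounts for at least $(d-1)/2$ zeros of $p'$, counted with
multiplicity. As $\deg p'=d-1$, both fibers have multiplicities $1,2,\dots,2$, and $p$ has no
other finite critical value. The monodromy group is then generated by two involutions, and is
therefore solvable. This contradicts the assumption that $p$ is good.
\end{proof}

\begin{lemm}\label{Lspace}
Let $s\ge87$. There is a linear space $E$ of odd real polynomials of degree at most $s$ such that
$\dim E\ge s/3-1$ and every nonzero element of $E$ is good.
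\end{lemm}

\begin{proof}
The odd real polynomials of degree at most $s$ form a space of dimension $(s+1)/2$. By Theorem
\ref{Muller}, those which are not good lie in the union of three semialgebraic cones:
\begin{itemize}
\item[(a)] the polynomials of degree at most $31$;
\item[(b)] the polynomials linearly equivalent to a power or to a Chebyshev polynomial;
\item[(c)] the compositions $p=p_1\circ p_2$ of complex polynomials of degrees $d_1,d_2>1$.
\end{itemize}
The first cone has dimension $16$. The second is described, in each degree, by four complex
parameters, so it has dimension at most $8$.

In case (c), $d_1$ and $d_2$ are odd and $d_1d_2\le s$. We may assume that $p_2$ is monic and
$p_2(0)=0$. Then $p_2$ is determined by $p$ and $d_2$, as one sees by comparing the $d_2$ highest
coefficients of $p$. Since $p$ is real and odd, the polynomials $\overline{p_2}(u)$ and
$-p_2(-u)$ are also right factors of $p$ with this normalization. Hence $p_2$ is real and odd,
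and then so is $p_1$. These compositions depend on
\[
\frac{d_1+1}{2}+\frac{d_2-1}{2}\le\frac s6+\frac32
\]
real parameters.

For $s\ge87$ we have $s/6+3/2\ge16$. The union of the three cones thus has dimension at most
$\beta=\lfloor s/6+3/2\rfloor$, and a generic linear subspace $E$ of codimension $\beta$ contains
no nonzero point of it. Finally, $(s+1)/2-\beta\ge s/3-1$.
\end{proof}

\section{Proofs}

By Lemma \ref{Lcount}, it is enough to find many pairs $(l,w)$ whose \emph{orders} $l+s\ind w$
are distinct, and such that the pair of largest order has a large index.

\subsection{Proof of Theorem \ref{T1}}

Take $s=1$ and $p(u)=u$, so that $m=\lfloor(n-2)/2\rfloor$. Let $C_k$ be the Chebyshev polynomial
defined by $C_k(\cos\theta)=\cos k\theta$. Its index is $k$. We use the pairs
\[
\begin{aligned}
&(l,1), &&\text{with $l$ even and } 2\le l\le n-2,\\
&(n-1,C_k), &&\text{with $k\equiv n-1\ (\mathrm{mod}\ 2)$ and } 0\le k\le n+1 .
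\end{aligned}
\]
Their orders are $2,4,\dots,2n$, each occurring once, and the pair of order $2n$ has index $n+1$.
Lemma \ref{Lcount} with $R=n$ gives
\[
\Cr(n)\ge(n+1)\Big\lfloor\frac{n-2}{2}\Big\rfloor+n-1 .
\]
The right side equals $(n^2+n-4)/2$ for even $n$ and $(n^2-5)/2$ for odd $n$. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $s$ be odd with $87\le s\le n-1$. Let $E$ be the space given by Lemma \ref{Lspace}, let $l_0$
be the largest odd integer not exceeding $n-1$, and put
\[
e=\dim E\ge\frac s3-1,\qquad b=\dim\W_{l_0}=\frac{l_0+3}{2}\ge\frac{n+1}{2}.
\]
For $k\ge1$ consider the map
\[
F_k:E\times\W_{l_0}\to\R^k,\qquad
F_k(p,w)=\big(\mu_1(p,w),\mu_3(p,w),\dots,\mu_{2k-1}(p,w)\big).
\]
It is continuous, odd in $p$ and linear in $w$. We say that a zero $(p,w)$ of $F_k$ is
\emph{nontrivial} if $p\ne0$ and $w\ne0$.

We first show that if $F_k$ has a nontrivial zero $(p,w_*)$, then
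\begin{equation}\label{master}
\Cr(n)\ge(2k+1)\Big\lfloor\frac{n-1-s}{2}\Big\rfloor+\frac{s(2n-s+5)}{4}-1 .
\end{equation}
All indices are taken with respect to this $p$. Since $p$ and $w_*$ are odd, the moments
$\mu_j(p,w_*)$ with even $j$ vanish as well. Hence $\ind w_*\ge2k+1$.

The polynomial $p$ is good. By Lemma \ref{Lgood}, the linear map
$w\mapsto(\mu_j(p,w))_{j\ge0}$ is injective on every $\W_l$. Choosing a basis in echelon form,
we see that the index takes exactly $\dim\W_l$ values on $\W_l\setminus\{0\}$, all of them
finite. For each $l$ with $n-s\le l\le n-1$, choose one element of $\W_l$ for each of these
values. By \eqref{dim} we obtain $R$ pairs $(l,w)$, where
\[
R\ge\sum_{l=n-s}^{n-1}\frac{l+3}{2}=\frac{s(2n-s+5)}{4}.
\]
Since $l$ runs through $s$ consecutive integers, the orders $l+s\ind w$ of these pairs are
distinct, and a larger index always gives a larger order. The integer $l_0$ lies in this range.
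The pair of largest order therefore has index at least $\ind w_*\ge2k+1$. Now \eqref{master}
follows from Lemma \ref{Lcount}.

It remains to find a nontrivial zero with $k$ large.

\medskip
\textbf{Case} (1): $n$ is any large integer. Choose an odd $s=n/5+O(1)$ and put
\[
k=b+\Big\lfloor\frac e2-\log_2n\Big\rfloor-2 .
\]
Then $1\le k\le n$, and consequently $k-b+\log_2k\le e/2-2$. By Lemma \ref{Ltop}(b), $F_k$ has a
nontrivial zero. Moreover,
\[
2k+1\ge n+\frac s3-2\log_2n-5=\frac{16}{15}\,n-O(\log n).
\]
Inequality \eqref{master} yields
\[
\Cr(n)\ge\Big(\frac{16}{15}\cdot\frac25+\frac9{100}\Big)n^2-O(n\log n)
=\frac{31}{60}\,n^2-O(n\log n).
\]

\medskip
\textbf{Case} (2): $n$ is a power of two. Now $b=n/2+1$. Put
\[
k=b+e-2=\frac n2+e-1 .
\]
Since $e-1<n/2$ and $n/2$ is a power of two, the binomial coefficient $\binom{k}{e-1}$ is odd.
As $k-b<e-1<e$, Lemma \ref{Ltop}(a) shows that $F_k$ has a nontrivial zero. Here
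\begin{equation}\label{index2}
2k+1\ge n+\frac{2s}{3}-3 .
\end{equation}
Choosing an odd $s=2n/7+O(1)$, we obtain from \eqref{master}
\[
\Cr(n)\ge\Big(\frac{25}{21}\cdot\frac5{14}+\frac6{49}\Big)n^2-O(n)=\frac{23}{42}\,n^2-O(n).
\]
The last assertion of the theorem follows from $31/60>1/2$. \qed

\medskip
For $n=256$ and $s=87$, inequality \eqref{index2} gives $2k+1\ge311$. Then \eqref{master} gives
$\Cr(256)\ge311\cdot84+9352.5-1$, which proves the claim in Remark \ref{R1}.

\section{Discussion}

We have shown that the number of coefficients of the reversible family does not bound its local
criticality, even to leading order. The excess cannot be detected by the rank of the period
constants, since that rank is at most the number of coefficients. It arises in Lemma
\ref{Lrolle}: once the moments of order less than $J$ vanish, each of the $m$ radial parameters
$\rho_i$ is responsible for $J$ critical periods. With $p$ fixed, the choice of $w$ guarantees
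only $J$ close to $n$. Letting $p$ vary raises $J$ by a fixed proportion of $s$. This costs about
$s/2$ radial parameters, but most of the loss is recovered by the terms of lower order in Lemma
\ref{Lcount}.

Our results are lower bounds, and they do not determine $\Cr(n)$. We do not know whether
$\Cr(n)/n^2$ is bounded, and we have no reason to think that the constants in Theorem \ref{T2}
are optimal. The smallest degree in which \eqref{guess} fails is also unknown. By \cite{CJ} and
Remark \ref{R1}, it lies between $3$ and $256$.

\appendix
\section*{Appendix A}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{theo}{0}

\subsection{Monodromy groups of polynomials}

Two complex polynomials are \emph{linearly equivalent} if one is obtained from the other by
composing on both sides with polynomials of degree one. The following statement is part of
M\"uller's classification \cite{Muller}, which relies on the classification of finite simple
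groups.

\begin{theo}\label{Muller}
Let $p$ be a complex polynomial of degree $d>31$ that is not a composition of two polynomials of
smaller degree. Then either $p$ is linearly equivalent to $u^d$ or to the Chebyshev polynomial
of degree $d$, or its monodromy group is the alternating or the symmetric group of degree $d$.
\end{theo}

\subsection{Skew-linear maps}

Part (a) of the next lemma goes back to Stiefel \cite{Stiefel}, and part (b) is an application of
Atiyah's method \cite{Atiyah}. We include the deduction in the form that we need.

\begin{lemm}\label{Ltop}
Let $e\ge2$ and $b\ge1$. Let $F:\R^e\times\R^b\to\R^k$ be continuous, odd in the first variable
and linear in the second. Suppose that $F(p,w)\ne0$ whenever $p\ne0$ and $w\ne0$. Then
\begin{itemize}
\item[(a)] $\binom ki$ is even for all $i$ with $k-b<i<e$;
\item[(b)] $k-b+\log_2k\ge e/2-1$.
\end{itemize}
\end{lemm}

\begin{proof}
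Let $L$ be the tautological line bundle over $\R P^{e-1}$. Its sections are the odd functions on
the sphere $S^{e-1}$. Applying $F$ to a basis of $\R^b$, we obtain $b$ pointwise independent
sections of $L^{\oplus k}$. Hence $k\ge b$, and $L^{\oplus k}$ is the sum of a trivial bundle and
a bundle of rank $k-b$.

The total Stiefel--Whitney class of $L^{\oplus k}$ is $(1+\alpha)^k$ in
$\mathbb F_2[\alpha]/(\alpha^e)$. Its terms of degree greater than $k-b$ must vanish, which
proves (a).

By Adams \cite{Adams}, the class $\zeta=[L]-1$ in $\widetilde{KO}(\R P^{e-1})$ satisfies
$\zeta^2=-2\zeta$ and has additive order $2^f$. Here $f$ is the number of integers in $[1,e-1]$
congruent to $0$, $1$, $2$ or $4$ modulo $8$, so that $f\ge e/2-1$. By \cite{Atiyah}, the classes
\[
\gamma^i(k\zeta)=\binom ki\zeta^i=(-2)^{i-1}\binom ki\zeta
\]
vanish for $i>k-b$. Taking $i=k-b+1\le k$, we find that $2^f$ divides $2^{k-b}\binom ki$. The
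largest power of two dividing $\binom ki$ is at most $k$. Hence $f\le k-b+\log_2k$, which proves
(b).
\end{proof}

\end{document}
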